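\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Obstructions to transversal Hamilton cycles above minimum degree $n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a collection of $n$ graphs on a common set of $n$ vertices. A Hamilton cycle is \emph{transversal} in $\G$ if it takes one edge from each graph. For large $n$, Cheng, Sun, Wang and Wei characterized the collections of minimum degree at least $\frac n2-1$ that have no such cycle. We give an exact characterization for every minimum degree $\frac n2-k\ge(\frac13+\eps)n$. The only obstructions are a parity barrier, a cut barrier, and a set $A$ of more than $\frac n2-3k$ vertices whose complement contains no rainbow linear forest with $n-2|A|$ edges. The constant $\frac13$ is best possible. We deduce a characterization for transversal Hamilton paths and a transversal version of a theorem of Nash-Williams. The proof combines a switching argument, a small random reservoir and robust expansion.
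\end{abstract}
\maketitle

\section{Introduction}

We write $\delta(G)$ and $\alpha(G)$ for the minimum degree and the independence number of a graph $G$. A \emph{linear forest} is a graph whose components are paths.

Let $\G=\{G_c:c\in\C\}$ be a collection of graphs on a common vertex set $V$, with repetitions allowed. The elements of $\C$ are called \emph{colors}. A graph on $V$ is \emph{rainbow} if its edges can be given distinct colors so that an edge of color $c$ belongs to $G_c$. It is \emph{transversal} if, in addition, every color is used. Put $\delta(\G)=\min_c\delta(G_c)$.

Aharoni (see \cite{ADM}) conjectured that Dirac's theorem holds for collections. After an asymptotic result of Cheng, Wang and Zhao \cite{CWZ}, Joos and Kim \cite{JK} proved this: $n$ graphs on $n\ge3$ vertices with $\delta(\G)\ge\frac n2$ have a transversal Hamilton cycle. Later work treats digraphs \cite{CLSW} and conditions of Ore and Fan type \cite{LL,CC}; see also the survey \cite{SWW}. Here we ask what can prevent a transversal Hamilton cycle when the minimum degree is below $\frac n2$. There are three natural obstructions.

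\begin{definition}
Let $|\C|=|V|=n$. Given a partition $X\cup Y$ of $V$, an edge is \emph{crossing} if it has one end in each part.
\begin{enumerate}
\item[(i)] The partition is a \emph{parity barrier} if in each $G_c$ either all edges or no edges are crossing, and the former holds for an odd number of colors.
\item[(ii)] The partition is a \emph{cut barrier} if $|X|,|Y|\ge2$ and there are no two disjoint crossing edges of different colors.
\item[(iii)] A set $A\subseteq V$ with $0<|A|<\frac n2$ is a \emph{space barrier} if $V\sm A$ contains no rainbow linear forest with $n-2|A|$ edges.
\end{enumerate}
\end{definition}

A Hamilton cycle has an even number of crossing edges, and two of them are disjoint if $|X|,|Y|\ge2$. Deleting $A$ removes at most $2|A|$ of its edges. Hence each barrier excludes a transversal Hamilton cycle.

Cheng and Staden \cite{CS} proved a stability theorem for $\delta(\G)\ge(\frac12-\mu)n$ with $\mu$ small: a collection with no transversal Hamilton cycle is close in edit distance to a parity barrier or to a space barrier. Anastos and Chakraborti \cite{AC} obtained a related result independently. Building on \cite{CS}, Cheng, Sun, Wang and Wei \cite{CSWW} listed all such collections with $\delta(\G)\ge\frac n2-1$. In the language above, their theorem reads as follows.

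\begin{theorem}[\cite{CSWW}]\label{old}
Let $n$ be large and let $\G$ be a collection of $n$ graphs on $n$ vertices with $\delta(\G)\ge\frac n2-1$. If $\G$ has no transversal Hamilton cycle, then it has a parity barrier, a cut barrier, or a space barrier of size $\lceil\frac n2\rceil-1$.
\end{theorem}

To our knowledge, no exact characterization for collections was known at any smaller minimum degree. Our main result gives one throughout the asymptotically largest range in which these barriers suffice.

\begin{theorem}\label{main}
For every $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $\G$ be a collection of $n$ graphs on a common set of $n$ vertices with
\[
\delta(\G)=\frac n2-k\ge\Big(\frac13+\eps\Big)n,\qquad k>0 .
\]
Then $\G$ has no transversal Hamilton cycle if and only if it has a parity barrier, a cut barrier, or a space barrier $A$ with $|A|\ge\delta(\G)-12k^2/n$.
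\end{theorem}

Since $k<\frac n6$, the bound gives $|A|>\frac n2-3k$, so the missing linear forest has fewer than $6k$ edges. If $k<\sqrt{n/12}$, then $|A|\ge\delta(\G)$ and the forest has at most $2k$ edges. The case $k\le1$ is Theorem \ref{old}.

\begin{remark}\label{sharp}
The constant $\frac13$ cannot be lowered. Take $n-2$ copies of the same union of three disjoint cliques of order $\frac n3$, and two copies of $K_n$. The minimum degree is $\frac n3-1$. There is no transversal Hamilton cycle, since one would need three edges between the cliques. The copies of $K_n$ exclude parity and cut barriers. Finally, $V\sm\{v\}$ has a rainbow Hamilton path for every vertex $v$, so there is no space barrier of any size.
\end{remark}

For a single $2$-connected graph with $\delta>\frac{8n}{17}$, H\"aggkvist \cite{Hag} proved a criterion of this kind with $|A|\ge3\delta-n+2$; see also \cite{DNS,JKN}. One should not expect a fully explicit list of space barriers when $k$ is linear in $n$, because deciding Hamiltonicity is then NP-complete even for a single graph \cite{DHK}. There is, however, a simple sufficient condition. Nash-Williams \cite{NW} showed that a $2$-connected graph with $\delta(G)\ge\max\{\frac{n+2}3,\alpha(G)\}$ is Hamiltonian. We obtain the following transversal version.

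\begin{corollary}\label{nw}
Let $\G$ be as in Theorem \ref{main}, with no parity barrier and no cut barrier. Then either $\G$ has a transversal Hamilton cycle, or some set of $\delta(\G)+1$ vertices is independent in more than $\frac{2n}3$ of its graphs. In particular, the cycle exists if $\alpha(G_c)\le\delta(\G)$ for at least $\frac n3$ colors $c$.
\end{corollary}

Transversal Hamilton paths were characterized in \cite{CSWW} for $\delta(\G)\ge\frac{n-3}2$. This result extends to the same range.

\begin{corollary}\label{path}
Let $\eps>0$, let $n$ be sufficiently large, and let $\G$ be a collection of $n-1$ graphs on a set $V$ of $n$ vertices with $\delta(\G)=\frac n2-k\ge(\frac13+\eps)n$ and $k>0$. Then $\G$ has no transversal Hamilton path if and only if the union of its graphs is disconnected, or there is a set $A$ with $\delta(\G)-12k^2/n\le|A|<\frac{n-1}2$ such that $V\sm A$ contains no rainbow linear forest with $n-2|A|-1$ edges.
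\end{corollary}

\section{Notation and Organization}

\subsection{Notation}
In Sections \ref{s3} and \ref{s4}, $\G$ satisfies the hypotheses of Theorem \ref{main}, and
\[
\delta=\delta(\G),\qquad m=\lceil n^{1/3}\rceil,\qquad \ell=\lceil n^{1/4}\rceil .
\]
Let $d_c(v,S)$ be the number of neighbors of $v$ in $S$ in the graph $G_c$. For $K\subseteq\C$ and $S,T\subseteq V$, let $e(K,S,T)$ be the number of triples $(c,x,y)\in K\times S\times T$ with $xy\in E(G_c)$. We omit braces around singletons.

A \emph{forest} always means a rainbow linear forest with vertex set $V$, together with its coloring. An isolated vertex is a path and counts twice as an end. Thus a forest $F$ with $e(F)$ edges has $n-e(F)$ paths and $n-e(F)$ unused colors. It \emph{avoids} $S$ if none of its edges meets $S$. The forest $F-S$ is obtained by deleting the edges that meet $S$.

Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left. Asymptotic notation refers to $n\to\infty$ with all constants fixed. The exception is an expression such as $O(\beta)$, with $\beta$ a small constant, where the implied constant is absolute.

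\subsection{Organization}
Section \ref{s3} contains our two tools and the proof of Theorem \ref{main}. One case of that proof, Theorem \ref{holethm}, is postponed to Section \ref{s4}. The corollaries are proved in Section \ref{s5}, and Section \ref{s6} discusses what remains open.

\subsection{Sketch of the proof of Theorem \ref{main}}
We set aside a random reservoir of $O(m)$ vertices and colors, cover the other vertices by $o(m)$ paths, and close the paths into a cycle through the reservoir. A switching lemma shows that the covering step can fail only if $\G$ has a \emph{hole}, which is an approximate space barrier.

If there is no hole, we compare vertices by their colored neighborhoods. Since $\delta>\frac n3$, they form at most two classes. With one class the cycle always closes. With two, only a parity barrier or a cut barrier can stop it.

If there is a hole, we cannot afford to lose a single edge. We find a set $A^*$ that is well attached to every hole, take a forest with $n-2|A^*|$ edges avoiding it, and add the vertices of $A^*$ one at a time, gaining two edges each time. The switching lemma also lets us extract the reservoir at no cost.

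Several ingredients have earlier sources. Attaching colors to vertices to form a digraph is an idea of Joos and Kim \cite{JK}. The reservoir is a form of the absorbing method \cite{RRS}. The vertex classes are modeled on Han's reachability classes \cite{Han}, and the language of barriers follows \cite{KM}. The switching lemma is a robust relative of Woodall's hopping lemma \cite{Woo}, and the choice of $A^*$ resembles that in \cite{Hag}. We do not use the results of \cite{CS,CSWW}.

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Preliminaries}

\begin{definition}
Let $K\subseteq\C$ and let $D,A\subseteq V$ be disjoint. The triple $(K,D,A)$ is a \emph{$\theta$-hole} if
\[
|A|\ge\delta-\theta n,\quad |D|\ge|A|-\theta n,\quad |K|\ge2|A|-\theta n,\quad e(K,D,V\sm A)\le\theta n^3 .
\]
\end{definition}

Note that then $|A|\le(1+\theta)\frac n2$. The following theorem is proved in Section \ref{s4}.

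\begin{theorem}\label{holethm}
Let $\frac1n\ll\theta\ll\eps$. Suppose that $\G$ has a $\theta$-hole, but has no parity barrier and no space barrier of size at least $\delta-12k^2/n$. Then $\G$ has a transversal Hamilton cycle.
\end{theorem}

A \emph{constraint} is a pair $\Lambda=(b,\C')$ with $b:V\to\{0,1,2\}$ and $\C'\subseteq\C$. We write $b(S)=\sum_{v\in S}b(v)$. A \emph{$\Lambda$-forest} is a forest $F$ with colors in $\C'$ and with $d_F(v)\le b(v)$ for all $v$. A vertex is \emph{unsaturated} if $d_F(v)<b(v)$, and a color of $\C'$ is \emph{spare} if $F$ does not use it. Let $\Lambda^*=(b^*,\C^*)$ be another constraint. We call $(F^*,\Lambda^*)$ and $(F,\Lambda)$ \emph{$L$-close} if the forests differ in at most $L$ colored edges, $b^*$ and $b$ differ at no more than $L$ vertices, and $|\C^*\triangle\C'|\le L$.

\begin{lemma}[Switching lemma]\label{switch}
Let $\frac1p\ll\lambda\ll\theta\ll1$. Let $F$ be a $\Lambda$-forest with the maximum number of edges. Suppose that $F$ has at least $p$ spare colors and at least $p$ unsaturated vertices. Then there is $S\subseteq V$ with the following properties, where $K$ is the set of spare colors of $F-S$ and $D$ is the set of its unsaturated vertices outside $S$.
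\begin{enumerate}
\item[(i)] $|S|\ge\delta-\theta n$ and $e(F)=e(F-S)+b(S)$.
\item[(ii)] $e(K,D,v)\le\theta n^2$ for every $v\notin S$.
\item[(iii)] If $F^*$ is a $\Lambda^*$-forest avoiding $S$, and $(F^*,\Lambda^*)$ is $\lambda p$-close to $(F-S,\Lambda)$, then there is a $\Lambda^*$-forest with $e(F^*)+b^*(S)$ edges.
\item[(iv)] Suppose that $b=0$ on a set $U$, that $b=2$ at all but $o(n)$ other vertices, that $|\C'|=n-o(n)$, and that $e(F)\le n-2|U|+o(n)$. Then $(K,D,S)$ is a $\theta$-hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\theta/5$ and $S_0=\emptyset$. Given $S_j$, let $F_j=F-S_j$, let $K_j$ be its set of spare colors, and let $D_j$ be its set of unsaturated vertices outside $S_j$. Define
\[
T_j=\{v\notin S_j:e(K_j,D_j,v)\ge\gamma|K_j||D_j|\},\qquad S_{j+1}=S_j\cup T_j,\qquad L_j=\frac{\gamma p}{10\cdot21^j}.
\]
We show by induction on $j\le1/\gamma+1$ that the sets $K_j$ and $D_j$ increase, that $e(F)=e(F_j)+b(S_j)$, and that (iii) holds with $S_j,L_j$ in place of $S,\lambda p$. This is trivial for $j=0$. Assume it for $j$. We use the following observation.
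\begin{enumerate}
\item[$(*)$] Let $F'$ be a $\Lambda^*$-forest such that $(F',\Lambda^*)$ is $L_j$-close to $(F_j,\Lambda)$. If $u\in T_j$ and $d_{F'}(u)<b^*(u)$, then $F'$ can be extended to a $\Lambda^*$-forest by an edge from $u$ to $D_j$.
\end{enumerate}
Indeed, at most $2L_j$ colors of $K_j$ are unavailable. So are at most $3L_j+1$ vertices of $D_j$, counting the other end of the path through $u$. Together they account for at most $4L_j(|K_j|+|D_j|)<\gamma|K_j||D_j|$ pairs.

By the induction hypothesis and the maximality of $F$, no $\Lambda$-forest that avoids $S_j$ and is $L_j$-close to $F_j$ has more edges than $F_j$. So $(*)$ shows that every vertex of $T_j$ is saturated in $F_j$. Also no edge of $F_j$ lies inside $T_j$, as we could delete it and apply $(*)$ twice. Hence $T_j\cap D_j=\emptyset$ and $e(F_j)=e(F_{j+1})+b(T_j)$. This gives the first two assertions for $j+1$.

For the third, put $L=L_{j+1}$. Let $F^*$ be a $\Lambda^*$-forest avoiding $S_{j+1}$ such that $(F^*,\Lambda^*)$ is $L$-close to $(F_{j+1},\Lambda)$. Call its edges outside $F_{j+1}$ \emph{new}. Add to $F^*$ the edges of $F_j$ that meet $T_j$, with the following exceptions:
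\begin{itemize}
\item at most $2L$ edges whose color is outside $\C^*$ or appears on a new edge;
\item at most $6L$ edges that meet a new edge or a vertex at which $b^*\ne b$.
\end{itemize}
The result is rainbow and respects $\Lambda^*$. Its cycles are disjoint, and each contains a new edge and an added edge. Deleting at most $L$ added edges therefore gives a $\Lambda^*$-forest. It differs from $F_j$ in at most $10L$ edges, and its degree sum on $T_j$ is at least $b^*(T_j)-11L$. Since $21L=L_j$, we may apply $(*)$ until $T_j$ is saturated. The resulting forest avoids $S_j$, is $L_j$-close to $F_j$, and has $e(F^*)+b^*(T_j)$ edges. The induction hypothesis now completes the step.

Choose $j\le1/\gamma$ with $|T_j|\le\gamma n$, and put $S=S_{j+1}$. Then (iii) and the equality in (i) hold. Since $|K\sm K_j|,|D\sm D_j|\le2\gamma n$, so does (ii). Moreover
\[
\delta|K_0||D_0|\le e(K_0,D_0,V)\le(|S_1|+\gamma n)|K_0||D_0|,
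\]
which gives the bound on $|S|$. Finally, under the assumptions of (iv),
\[
|K|=|\C'|-e(F)+b(S)\quad\text{and}\quad 2|D|\ge b(V)+b(S)-2e(F)
\]
are both at least $2|S\cup U|-o(n)$.
\end{proof}

Our second tool rests on a theorem of K\"uhn, Osthus and Treglown.

\begin{theorem}[\cite{KOT}]\label{kot}
Let $\frac1N\ll\nu\le\tau\ll\eta<1$. Let $\Gamma$ be a digraph on $N$ vertices with all in-degrees and out-degrees at least $\eta N$. Suppose that for every vertex set $S$ with $\tau N<|S|<(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbors in $S$. Then $\Gamma$ has a Hamilton cycle.
\end{theorem}

\begin{definition}
Let $\E$ be a nonempty set of triples $(c,x,y)$ with $xy\in E(G_c)$. View it as a bipartite graph between its \emph{tails} $(c,x)$ and its \emph{heads} $y$. It is a \emph{$\rho$-pattern} if
\begin{itemize}
\item every tail has degree at least $\rho n$, and every head has degree at least $\rho n^2$;
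\item any two heads are joined by at least $\rho n^{3j-1}$ walks of length $2j$, for some $j\in\{1,2,3\}$.
\end{itemize}
A vertex $v\in V$ is \emph{admissible} if $xv\in E(G_c)$ for at least $\rho n^2$ tails $(c,x)$. Let $H$ be the set of heads. A pair $(c,v)\in\C\times V$ is \emph{admissible} if at least $\rho n^2$ tails $(c',x)$ satisfy $d_c(x,H)\ge\rho n$ and $d_{c'}(v,H)\ge\rho n$.
\end{definition}

A \emph{random tail} or \emph{random head} is the tail or head of a uniformly random triple of $\E$. Each tail has probability at least $\rho/n^2$, and each head has probability at least $\rho/n$. As $|\E|\ge\rho^2n^3$, any given color or vertex occurs with probability $O(1/n)$. Hence, with probability $1-o(1)$, a sample of $O(m)$ independent tails and heads repeats no color or vertex, and misses any prescribed set of $O(\sqrt n)$ colors and vertices.

For a tail $t$ and a head $y$, put $w(t,y)=|\E|/(d_\E(t)d_\E(y))$ if they are adjacent, and $w(t,y)=0$ otherwise. Nonzero weights lie in $[\rho^2,\rho^{-2}]$. If one argument is fixed and the other is random, then $w$ has expectation $1$.

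The \emph{test functions} of $\E$ are the functions $w(t,\cdot)$ and $w(\cdot,y)$, together with the indicators of the sets of tails or heads counted in the proofs below. Each such set is specified in advance by at most four colors and vertices, so there are $n^{O(1)}$ test functions. A list of $\Theta(m)$ tails or heads is \emph{fair} if the average of every test function over the list is within $o(1)$ of its expectation. Deleting $o(m)$ entries preserves fairness. Hoeffding's inequality gives two further facts, each with probability $1-o(1)$.
\begin{itemize}
\item A list of $\Theta(m)$ independent random tails, or heads, is fair.
\item If a fair list is divided into pairs and each pair is ordered at random, then the first entries and the second entries both form fair lists.
\end{itemize}

\begin{lemma}[Linking lemma]\label{link}
Let $\E$ be a $\rho$-pattern and let $N=(1+o(1))m$. Let $(c_1,x_1),\dots,(c_N,x_N)$ consist of a fair list of tails and $o(m)$ admissible pairs. Let $y_1,\dots,y_N$ consist of a fair list of heads and $o(m)$ admissible vertices. Both sequences may be in any order. Then there are a permutation $\pi$ and a cyclic permutation $\sigma$ of $[N]$ such that $x_iy_{\sigma(i)}\in E(G_{c_{\pi(i)}})$ for all $i$.
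\end{lemma}

In particular, suppose that the paths of a forest are $P_1,\dots,P_N$, that $P_i$ runs from $y_i$ to $x_i$, and that $c_1,\dots,c_N$ are the unused colors. Then the lemma yields a transversal Hamilton cycle.

\begin{proof}
For each of the $o(m)$ additional pairs $(c,v)$, choose a different entry $(c',x)$ of the fair list that witnesses its admissibility, and exchange the two colors. Fairness provides $\Omega(m)$ choices. Relabel the colors accordingly. Let $T$ index the unchanged fair tails, and let $H$ index the fair heads. Define a digraph $\Gamma$ on $[N]$ with an arc $ij$ whenever $i\ne j$ and $x_iy_j\in E(G_{c_i})$. By fairness, all its in-degrees and out-degrees are at least $\rho^2N/2$. It suffices to verify the expansion condition of Theorem \ref{kot} with $\nu\ll\tau\ll\rho$.

Let $B$ be the bipartite graph induced by $\E$ between the two lists $T$ and $H$. Every vertex of $B$ has weighted degree $(1+o(1))m$. Given two heads, there is $j\le3$ such that $j$ random tails and $j-1$ random heads form a walk between them with probability at least $\rho^{2j}\ge\rho^6$. Replace these random variables, one at a time, by uniform entries of the lists. By fairness, each replacement changes the probability by $o(1)$. So any two entries of $H$ are joined in $B$ by at least $\rho^6m^{2j-1}/2$ walks of length $2j$, for some $j\le3$.

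Suppose that $S$ violates the expansion condition. Let $R$ be the set of vertices with at least $\nu N$ in-neighbors in $S$, so that $|R|<|S|+\nu N$. Put $S'=S\cap T$ and $R'=R\cap H$. Then $w(S',H\sm R')\le2\nu\rho^{-2}m^2$. Summing weighted degrees gives
\[
(|R'|-|S'|)m=w(T\sm S',R')-w(S',H\sm R')+o(m^2).
\]
It follows that $w(T\sm S',R')\le4\nu\rho^{-2}m^2$ and that $|R'|,|H\sm R'|\ge\tau m/2$. Thus at most $6\nu\rho^{-4}m^2$ edges of $B$ leave $S'\cup R'$.

On the other hand, for some $j\le3$ there are at least $\tau^2\rho^6m^{2j+1}/24$ walks of length $2j$ from $R'$ to $H\sm R'$. Each uses an edge leaving $S'\cup R'$, and each edge lies on at most $7m^{2j-1}$ of them. This contradicts $\nu\ll\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have seen that each barrier excludes a transversal Hamilton cycle. Suppose that $\G$ has none of the barriers in the statement, and choose $\frac1n\ll\eta\ll\xi\ll\theta\ll\eps$. By Theorem \ref{holethm}, we may assume that there is no $\theta$-hole.

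\begin{claim}\label{cover}
Let $W\subseteq V$ and $\C_W\subseteq\C$ have size $O(m)$, with $|W|=|\C_W|+O(1)$. Then there is a forest that avoids $W$, uses no color of $\C_W$, and has $O(\ell)$ paths outside $W$ and $O(\ell)$ unused colors outside $\C_W$.
\end{claim}

\begin{proof}
Take a maximum forest that avoids $W$ and uses no color of $\C_W$. The two quantities differ by $O(1)$. If both were at least $\ell$, then Lemma \ref{switch}(iv) with $U=\emptyset$ would give a $\theta$-hole.
\end{proof}

For $v\in V$ let $L(v)=\{(c,x):xv\in E(G_c)\}$, so that $|L(v)|\ge(\frac13+\eps)n^2$. Write $v\sim v'$ if $|L(v)\cap L(v')|\ge\eta n^2$, and let $N(v)=\{v':v'\sim v\}$. Among any three vertices, two are related. Also $\sum_{v'}|L(v)\cap L(v')|\ge\delta|L(v)|$, so $|N(v)|\ge\frac n4$.

\medskip
\noindent{\bf Case 1.} Whenever $u\not\sim v$, at least $\eta n^2$ pairs in $N(u)\times N(v)$ are related.

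The set of all triples $(c,x,y)$ with $xy\in E(G_c)$ is then an $\eta^4$-pattern, and all vertices and pairs are admissible. By symmetry, the vertex of a random tail is a random head. So we can choose a fair list of $m$ tails, with distinct colors and vertices, whose vertices form a fair list of heads. Apply Claim \ref{cover} to these vertices and colors. Orient the paths of the resulting forest. Give each chosen vertex its own color, and give the remaining unused colors to the last vertices of the other paths. Lemma \ref{link} yields a transversal Hamilton cycle.

\medskip
\noindent{\bf Case 2.} There are $u\not\sim v$ such that fewer than $\eta n^2$ pairs in $N(u)\times N(v)$ are related.

\smallskip
\noindent{\bf Step 1. Find two patterns.}
We have $N(u)\cup N(v)=V$. Each vertex of $N(u)\cap N(v)$ is related to at least $\frac n4$ vertices, so this intersection has size at most $8\eta n$. Put $X=N(u)$ and $Y=V\sm X$. Then $|X|,|Y|\ge\frac n5$, and
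\[
\sum_{c,x}d_c(x,X)d_c(x,Y)=\sum_{y\in X,\,y'\in Y}|L(y)\cap L(y')|\le2\eta n^4 .
\]
For each $(c,x)$, mark the edges of $G_c$ from $x$ to a part in which $x$ has at most half of its neighbors. At most $12\eta n^3$ edges are marked in total. So all but $\xi n$ colors have at most $\xi^2n^2/2$ marked edges.

For such a color $c$, delete the marked edges, and then delete the vertices that lost more than $\xi n$ edges. This leaves a graph $G'_c$ on a set $V_c$ with $|V_c|\ge(1-\xi)n$ and $\delta(G'_c)\ge\delta-2\xi n>\frac n3$. It misses at most $2\xi n^2$ edges of $G_c$, and each of its vertices has all its neighbors in one part. Hence a component of $G'_c$ with a crossing edge has only crossing edges. Such a component has more than $\frac{2n}3$ vertices, so it is all of $G'_c$. Thus either all edges or no edges of $G'_c$ are crossing. In both cases $|X|,|Y|\ge\delta-2\xi n$.

Let $K$ be the set of colors for which $G'_c$ is defined and has no crossing edge. Then $|K|\ge\theta n/2$. Otherwise the colors of the other kind, the larger part and the smaller part would form a $\theta$-hole.

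Let $V_0$ consist of the vertices that lie in $V_c$ for at least half of the colors $c\in K$, so that $|V\sm V_0|\le2\xi n$. Put $X_0=X\cap V_0$ and $Y_0=Y\cap V_0$. Let $\E_X$ consist of the triples $(c,x,y)$ with $c\in K$ and $xy\in E(G'_c[X_0\cap V_c])$. Its tails have degree at least $\delta-4\xi n$, and its heads have degree at least $|K|n/6$. Any two tails have at least $2(\delta-4\xi n)-|X|\ge\eps n$ common neighbors. Counting walks of length $4$ shows that $\E_X$ is a $\theta^3$-pattern with head set $X_0$. Define $\E_Y$ in the same way.

Now redistribute $V\sm V_0$ so that every $z\in X$ has $e(K,X_0,z)\ge|K|n/6$, and similarly for $Y$. Then every $z\in X$ is admissible for $\E_X$. So is every pair $(c,z)\in K\times X$: at least $|K|/12$ colors $c'\in K$ satisfy $d_{c'}(z,X_0)\ge n/12$, and for each of them any $x\in X_0\cap V_c\cap V_{c'}$ is a witness. The same holds for $Y$.

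\smallskip
\noindent{\bf Step 2. Prepare a parity switch.}
Since there is no cut barrier, there are disjoint crossing edges $f_1,f_2$ of different colors. Call a color \emph{mixed} if it has both a crossing and a noncrossing edge. We define two small rainbow linear forests $Q$ and $Q'$ with the same colors.
\begin{itemize}
\item If no color is mixed, let $Q=Q'=\{f_1,f_2\}$.
\item If $f_1,f_2$ can be chosen so that the color of $f_1$ is mixed, let $Q=\{f_1,f_2\}$. Obtain $Q'$ by replacing $f_1$ with a noncrossing edge of the same color.
\item Otherwise take a mixed color $c$. All its crossing edges meet both $f_1$ and $f_2$. Let $g'$ be one of them, and let $g$ be an edge of $G_c$ disjoint from $f_1$ and $f_2$. Then $g$ is noncrossing. Put $Q=\{f_1,f_2,g\}$ and $Q'=\{f_1,f_2,g'\}$.
\end{itemize}
Both $Q$ and $Q'$ have a component with one end in each part. If some color is mixed, then their numbers of crossing edges have different parity.

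\smallskip
\noindent{\bf Step 3. Close the cycle.}
As in Case 1, choose $m$ tails from each of $\E_X$ and $\E_Y$, fair both as tails and as heads. We may assume that their colors and vertices are distinct and do not occur in $Q\cup Q'$. Let $W$ be the set of chosen vertices. Apply Claim \ref{cover} to the chosen vertices and colors together with those of $Q\cup Q'$.

By fairness, every vertex has $\Omega(m)$ neighbors in $W$ in every color. So we can use each of the $O(\ell)$ leftover colors on an edge between two vertices of $W$ that are still isolated. Then add $Q$ or $Q'$ so that the number of crossing edges becomes even. If no color is mixed, this holds automatically: all unused colors lie in $K$, and $X\cup Y$ is not a parity barrier.

The number of paths with one end in each part is now even and positive, say $2r$. Orient $r$ of them from $X$ to $Y$, orient the other $r$ from $Y$ to $X$, and orient the remaining paths arbitrarily. Give each last vertex an unused color, with the isolated vertices of $W$ receiving their own colors.

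Apply Lemma \ref{link} for $\E_Y$ to the last and first vertices that lie in $Y$. Here the two ends of a path with both ends in $Y$ share an index, and the $i$th path from $X$ to $Y$ shares an index with the $i$th path from $Y$ to $X$. Since $\sigma$ is cyclic and $r\ge1$, this merges all paths with an end in $Y$ into $r$ paths with both ends in $X$. A second application of Lemma \ref{link}, for $\E_X$, gives a transversal Hamilton cycle. \qed

\section{Proof of Theorem \ref{holethm}}\label{s4}

We first show that a large space barrier can be enlarged to the required size.

\begin{lemma}\label{enlarge}
If $\G$ has a space barrier of size at least $0.49n$, then it has one of size at least $\delta-12k^2/n$.
\end{lemma}

\begin{proof}
Let $A$ be a largest space barrier. Put $j=\frac n2-|A|\le\frac n{100}$ and $r=\delta-|A|=j-k$. We may assume $r\ge1$, so that $j>1$. Let $F$ be a maximum forest avoiding $A$; then $e(F)<2j$. Let $K$ be its set of unused colors and $D$ its set of isolated vertices outside $A$. Thus $|K|\ge0.98n$ and $|D|\ge0.47n$. Put $q=|K|+|D|$, and put $f(v)=e(K,D,v)$ for $v\notin A$.

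By the maximality of $F$, we have $f(v)=0$ unless $d_F(v)=2$. Also, if $uv\in E(F)$ and $f(u)>0$, then $f(v)\le q$, since otherwise $uv$ could be replaced by two edges to $D$.

Next, $f(v)\le2jq$ for every $v\notin A$. Indeed, some forest with $2j-2$ edges avoids $A\cup\{v\}$. If $f(v)>2jq$, we could add two edges at $v$ to it, because each time at most $2j$ colors and $2j$ vertices are unavailable. This is impossible, as $A$ is a space barrier.

Hence $f(u)+f(v)\le2jq$ for every edge $uv$ of $F$. Summing over the edges gives
\[
2r|K||D|\le2\sum_{v\notin A}f(v)\le4j^2q .
\]
So $r\le7j^2/n\le0.07j$. Then $j\le k/0.93$, and therefore $r\le9k^2/n$.
\end{proof}

The next two lemmas concern a fixed $\theta$-hole $(K,D,A)$ and constants $\frac1n\ll\theta\ll\zeta\ll\eps$.

\begin{lemma}\label{trim}
There are $\T\subseteq K\times D$ and $H\subseteq A$ such that the triples $(c,x,y)$ with $(c,x)\in\T$, $y\in H$ and $xy\in E(G_c)$ form a $\theta^3$-pattern with tail set $\T$ and head set $H$. Moreover:
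\begin{enumerate}
\item[(i)] $|(K\times D)\sm\T|\le5\theta n^2/\eps$ and $|H|\ge(\frac13+\frac\eps2)n$;
\item[(ii)] every color of a tail, and every vertex of a tail, occurs in the tails of at least $\zeta n^2$ triples;
\item[(iii)] $H$ contains every $v\in A$ with $e(K,D,v)\ge\zeta n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\T=K\times D$ and $H=A$. Apply the following operations for as long as they delete something.
\begin{itemize}
\item Delete a head of degree less than $\theta n^2$.
\item Delete a tail of degree less than $(\frac13+\frac\eps2)n$.
\item Delete all tails with a given color, or with a given vertex, if together they lie in fewer than $\zeta n^2$ triples.
\end{itemize}
Suppose that $f$ tails are deleted in all. Then at least $f\delta-\theta n^3$ triples are lost. The third operation is used at most $f/|D|+f/|K|\le6f/n$ times. Hence
\[
f\delta-\theta n^3\le\theta n^3+f\big(\tfrac13+\tfrac\eps2+6\zeta\big)n,
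\]
so $f\le5\theta n^2/\eps$. Properties (i) and (ii) follow. A deleted head $v$ has $e(K,D,v)<\theta n^2+f$, which gives (iii). Finally, any two tails have at least $\frac{2n}3-|A|\ge\frac n7$ common neighbors. So any two heads are joined by at least $\theta^2n^5/7$ walks of length $4$.
\end{proof}

Since $|D|+|H|\ge(\frac23+\eps)n$, we have
\begin{equation}\label{dom}
d_c(v,D\cup H)\ge\eps n\qquad\text{for all }c\in\C\text{ and }v\in V .
\end{equation}
Call $v$ \emph{head-like} if $v\in H$ or $e(K,D,v)\ge\zeta n^2$, and \emph{tail-like} if $e(K,H,v)\ge\zeta n^2$. The vertex of any tail is tail-like, by (ii).

A \emph{reservoir} $R$ for the hole consists of a fair list of $2m$ tails and a fair list of $m$ heads of this pattern, with all colors and vertices distinct. One exists that misses any prescribed set of $O(\sqrt n)$ vertices. Its constraint $\Lambda_R=(b,\C')$ is defined as follows: $b=0$ on its heads, $b=1$ on the vertices of its tails, $b=2$ elsewhere, and $\C'$ consists of the colors not in $R$. We also allow $R=\emptyset$. In either case $b(V)=2|\C'|$.

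A set $U$ containing no vertex of $R$ is \emph{$R$-feasible} if some $\Lambda_R$-forest avoiding $U$ has at least $|\C'|-2|U|$ edges. Thus a nonempty set is $\emptyset$-feasible exactly when it is not a space barrier.

\begin{lemma}\label{complete}
Let $R\neq\emptyset$ be a reservoir for $(K,D,A)$, and let $U$ be an $R$-feasible set of size $\ell$. Let $X\cup Y$ be a partition of $V$ with $|X|\le|Y|$ such that
\begin{itemize}
\item $X$ consists of head-like vertices and contains $U$ and the heads of $R$;
\item $Y$ consists of tail-like vertices and contains the vertices of the tails of $R$.
\end{itemize}
If $X\cup Y$ is not a parity barrier, then $\G$ has a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Say that a color $c$ has \emph{type 2} if $e(c,D,H)\ge\zeta n^2$, and \emph{type 1} otherwise. The colors of $R$ have type 2. Every vertex of $X$ is admissible, by Lemma \ref{trim}(i). If $c$ has type 2 and $v\in Y$, then $(c,v)$ is admissible. Indeed, at least $\zeta n/2$ vertices $x\in D$ have $d_c(x,H)\ge\zeta n/2$, at least $\zeta n/2$ colors $c'\in K$ have $d_{c'}(v,H)\ge\zeta n/2$, and most such pairs $(c',x)$ are tails.

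Let $F$ be a forest witnessing that $U$ is $R$-feasible. We will change $O(\ell)=o(m)$ of its edges, no longer respecting $\Lambda_R$. All but $O(\ell)$ entries of $R$ will remain untouched.

If $c$ has type 1, then \eqref{dom} gives $e(c,H,H),e(c,D,D)\ge\eps n^2/4$. By Lemma \ref{trim}, all but $O(\theta/\eps)n$ vertices of $D$ occur in a random tail with probability at least $\zeta/n$. So by fairness, $\Omega(m)$ heads of $R$ each have $\Omega(m)$ neighbors in $G_c$ among the heads of $R$, and the same holds for the vertices of the tails of $R$. Hence, whenever $c$ is unused, we can \emph{insert} it into either $X$ or $Y$. This means adding an edge of color $c$ between two untouched reservoir vertices of that part which lie on different paths.

Define
\[
s=e(F[Y])-e(F[X])-(|Y|-|X|).
\]
The number of path ends in $X$ exceeds the number in $Y$ by $2s$. Initially there are at least $2m+2\ell$ ends in $X$, at least $2m$ in $Y$, and at most $4m+4\ell$ in total. Hence $0\le s\le2\ell$. Also, at most $2\ell$ unused colors lie outside $R$.

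\smallskip
\noindent{\bf Step 1. Make $s=0$ with all type 1 colors used.}
Insert every unused type 1 color into $Y$; then $0\le s\le4\ell$. Since $|X|\le|Y|$, we always have $e(F[Y])\ge s$. While $s\ge1$ and $F[Y]$ has an edge of type 2, delete that edge, which lowers $s$ by one. After that, while $s\ge2$, delete a type 1 edge of $F[Y]$ and insert its color into $X$. We call this a \emph{transfer}; it lowers $s$ by two. We are done unless $s=1$ and all edges of $F[Y]$ have type 1, so assume this.

Call a colored edge \emph{odd} if it is crossing and has type 1, or is noncrossing and has type 2. If $F$ has an odd edge of type 1, delete it and insert its color into $X$. If $F$ has an odd edge of type 2, then that edge lies in $X$; delete it and make a transfer. In both cases $s$ becomes $0$.

Suppose then that $F$ has no odd edge. The number of type 1 colors is $e(F[X])+e(F[Y])\equiv n+1\pmod2$, so the number of type 2 colors is odd. As $X\cup Y$ is not a parity barrier, $\G$ has an odd edge $f$, of color $c$ say. Delete from $F$ the edges meeting $f$ and the edge of color $c$, if there is one. Insert each freed type 1 color other than $c$ into the part it came from, away from $f$. Then add $f$. This changes $s$ by exactly one. If now $s=2$, then $F[Y]$ has an edge other than $f$. That edge has type 1, and a transfer gives $s=0$.

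\smallskip
\noindent{\bf Step 2. Close the cycle.}
Now the number of ends in $Y$ equals the number of unused colors, and all these colors have type 2. Assign them to the ends in $Y$ so that each untouched tail of $R$ keeps its color. Every other pair so formed is admissible.

There are as many paths with both ends in $X$ as with both ends in $Y$. All but $O(\ell)$ paths either are isolated heads of $R$ or have two untouched tails of $R$ as their ends. Orient the paths with one end in each part from $X$ to $Y$, and orient all other paths at random. We may assume that, apart from $O(\ell)$ admissible pairs, the first ends in $Y$ form a fair list of tails, and so do the last ends in $Y$.

Apply Lemma \ref{link} to the first ends in $Y$ and the last ends in $X$. This joins each path with both ends in $X$ to a path with both ends in $Y$. Now every path runs from $X$ to $Y$, and a second application of Lemma \ref{link} gives a transversal Hamilton cycle.
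\end{proof}

The last lemma lets us shrink a feasible set.

\begin{lemma}\label{descend}
Let $\frac1n\ll\theta\ll1$, and let $R$ be a possibly empty reservoir with $\Lambda_R=(b,\C')$. Suppose that $U$ is $R$-feasible, that $|U|>\ell$, and that $U\sm\{u\}$ is not $R$-feasible for some $u\in U$. Then there is a $\theta$-hole $(K',D',A')$ such that $u\notin A'$, $b(A'\sm U)<|\C'|$, and $e(K',D',v)\le\theta n^2$ for all $v\notin A'$.
\end{lemma}

\begin{proof}
Let $F$ be a maximum $\Lambda_R$-forest avoiding $U$. Then $e(F)-(|\C'|-2|U|)\in\{0,1\}$. So $F$ has at least $\ell$ spare colors, and at least $|U|-1\ge\ell$ unsaturated vertices outside $U$. Apply Lemma \ref{switch} with $b$ reset to $0$ on $U$, and put $A'=S$. Then $b(A'\sm U)\le e(F)<|\C'|$.

Suppose that $u\in S$. Apply Lemma \ref{switch}(iii) with $F^*=F-S$ and with the value at $u$ restored to $2$. We obtain a $\Lambda_R$-forest with $e(F)+2$ edges that avoids $U\sm\{u\}$, a contradiction.
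\end{proof}

\begin{proof}[Proof of Theorem \ref{holethm}]
Choose $\frac1n\ll\theta\ll\xi\ll\zeta\ll\beta\ll\zeta'\ll\eps$. By Lemma \ref{enlarge}, no space barrier has size at least $0.49n$. Call $\G$ \emph{$\beta$-bipartite} if $V$ has a partition $X\cup Y$ with $\big||X|-|Y|\big|\le\beta n$ and $e(\C,X,X)+e(\C,Y,Y)\le\beta n^3$.

\medskip
\noindent{\bf Case 1.} $\G$ is $\beta$-bipartite.

At most $6\beta n$ vertices send fewer than $n^2/6$ colored edges to the opposite part. Move each of them to that part. Now every vertex sends at least $n^2/7$ colored edges to the opposite part, and the two defining inequalities hold with $O(\beta)$ in place of $\beta$. Assume $|X|\le|Y|$.

Since $X$ is not a space barrier, some forest $F'$ avoiding $X$ has exactly $|Y|-|X|=O(\beta)n$ edges. Let $K$ be its set of unused colors and $D$ its set of isolated vertices in $Y$. Then $(K,D,X)$ is an $O(\beta)$-hole. Apply Lemma \ref{trim} to it, with $\zeta'$ in place of $\zeta$. By part (iii) we have $H=X$, and so every vertex of $Y$ is tail-like. Let $R$ be a reservoir for this hole. The forest $F'$ shows that the set of vertices of $X$ outside $R$ is $R$-feasible. Let $U$ be a smallest $R$-feasible subset of it with $|U|\ge\ell$. By Lemma \ref{complete}, it suffices to show that $|U|=\ell$.

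Suppose not. Take $u\in U$ and a $\theta$-hole $(K',D',A')$ as in Lemma \ref{descend}. Write $\{X,Y\}=\{Z,Z'\}$, where $Z$ contains at least half of $D'$. Then $|Z\sm D'|\le\frac n3$, so every vertex has at least $\eps n$ neighbors in $D'\cup Z'$ in every color. Hence
\[
|Z'\sm A'|\,|K'|\,\eps n\le e(K',D',V\sm A')+e(\C,Z',Z')=O(\beta)n^3 .
\]
So $|Z'\sm A'|=O(\beta/\eps)n$. By the definition of a hole, $|\C\sm K'|$ and $|Z\sm D'|$ are then also $O(\beta/\eps)n$. Thus every $v\in Z'$ has $e(K',D',v)\ge n^2/8$, and so $Z'\subseteq A'$. Since $u\in X\sm A'$, we must have $Z'=Y$. But then
\[
b(A'\sm U)\ge b(Y)=2|Y|-2m\ge n-2m=|\C'|,
\]
a contradiction.

\medskip
\noindent{\bf Case 2.} $\G$ is not $\beta$-bipartite.

Choose a $\theta$-hole $(K,D,A)$ with $|A|$ minimum. Write $|A|=an$, $\delta=dn$ and $k=\kappa n$. By shrinking $K$ and $D$, we may assume that $|K|\le2an$ and $|D|\le an$. Put
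\[
q=(4a-1)(2a+d-1)\ge\eps/2 .
\]

\smallskip
\noindent{\bf Step 1. Every $\theta$-hole $(K',D',A')$ satisfies $|K\cap K'||D\cap D'|\ge(q-\zeta)n^2$.}
Since $|A'|\ge an$, we have $|K\cap K'|\ge(4a-1-2\theta)n\ge\frac n3$. So some $c\in K\cap K'$ satisfies
\[
e(c,D,V\sm A)+e(c,D',V\sm A')\le6\theta n^2 .
\]
Delete from $G_c$ the edges counted here, and then the vertices that lost more than $\xi n/2$ edges. The remaining graph $G$ has at least $(1-\xi)n$ vertices and minimum degree at least $\delta-\xi n$. In $G$, all neighbors of $D$ lie in $A$ and all neighbors of $D'$ lie in $A'$.

Suppose that $G$ has no vertex in $D\cap D'$. A vertex $v$ of $G$ outside $A\cup A'$ would give three disjoint sets $N_G(v)$, $D\cap V(G)$ and $D'\cap V(G)$, each larger than $\frac n3$. Hence $|A\cup A'|\ge(1-\xi)n$. It follows that $|A|,|A'|,|D|,|D'|\ge\frac n2-3\xi n$ and $|K|,|K'|\ge n-5\xi n$. As $|D\cap D'|\le\xi n$, the partition $D\cup(V\sm D)$ shows that $\G$ is $O(\xi)$-bipartite, a contradiction.

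So $G$ has a vertex in $D\cap D'$, and hence $|A\cap A'|\ge\delta-\xi n$. Since $D\cup D'$ is disjoint from $A\cap A'$, we get $|D\cap D'|\ge(2a+d-1-2\xi)n$. The assertion follows.

\smallskip
\noindent{\bf Step 2. Find a feasible set that is well attached to every hole.}
Let
\[
A^*=\{u\in A:e(K,D,u)\ge|K||D|-(q-2\zeta)n^2\}.
\]
By Step 1,
\begin{equation}\label{attach}
e(K',D',u)\ge\zeta n^2\quad\text{for every }u\in A^*\text{ and every $\theta$-hole }(K',D',A').
\end{equation}
Counting the triples of $K\times D\times A$ that are not edges gives
\[
|A\sm A^*|(q-2\zeta)n^2\le(a-d)n|K||D|+\theta n^3 .
\]
Therefore $|A^*|\ge(a-2a^2(a-d)/q-\beta/2)n$.

To estimate this, suppose first that $d\le a\le\frac12$. Put $s=\frac12-a$ and $t=a-d$, so that $s+t=\kappa<\frac16$. Direct calculation gives
\[
d-\Big(a-\frac{2a^2(a-d)}q\Big)=\frac t{1-6\kappa+4t}\Big(2t+s\,\frac{6-20s}{1-4s}\Big)\le\frac\kappa{1-2\kappa}\cdot8\kappa .
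\]
In general $a$ is within $\theta$ of $[d,\frac12]$, so by uniform continuity
\[
|A^*|\ge\delta-\frac{8\kappa^2}{1-2\kappa}\,n-\beta n .
\]
If $\kappa\le\frac1{200}$, this is at least $0.49n$. Otherwise it is at least $\delta-12k^2/n$, because $12\kappa^2-8\kappa^2/(1-2\kappa)\ge24\eps\kappa^2\ge\beta$. In both cases $|A^*|\ge\eps n$ and $A^*$ is not a space barrier. So $A^*$ is $\emptyset$-feasible.

\smallskip
\noindent{\bf Step 3. Extract a reservoir.}
By Lemma \ref{descend} and \eqref{attach}, for any $R$, an $R$-feasible subset of $A^*$ with more than $\ell$ vertices stays $R$-feasible when one vertex is removed. In particular, there is an $\emptyset$-feasible set $U_1\subseteq A^*$ of size $\lceil\sqrt n\rceil$. Let $F$ be a maximum forest avoiding $U_1$. We find a reservoir $R\ne\emptyset$, for some $\theta$-hole, such that $U_1$ is $R$-feasible.

If $e(F)\ge n-2|U_1|+4m$, take a reservoir $R$ for $(K,D,A)$ that misses $U_1$. Deleting at most $6m$ edges turns $F$ into a $\Lambda_R$-forest with at least $n-2m-2|U_1|$ edges, as required.

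Otherwise, apply Lemma \ref{switch} with $p=\lfloor|U_1|/2\rfloor$, with all colors allowed, and with $b=0$ on $U_1$ and $b=2$ elsewhere. We obtain a $\theta$-hole $(K',D',S)$. Take a reservoir $R$ for it that misses $U_1$. Its colors are unused on $F-S$, the vertices of its tails have degree at most one in $F-S$, and its heads lie in $S$. So $F-S$ is a $\Lambda_R$-forest avoiding $U_1$. Since $m=o(p)$, Lemma \ref{switch}(iii) gives a $\Lambda_R$-forest that avoids $U_1$ and has $e(F)-2m$ edges, as required.

In either case, removing vertices one at a time yields an $R$-feasible set $U\subseteq U_1$ of size $\ell$.

\smallskip
\noindent{\bf Step 4. Choose the partition.}
From now on, let $(K,D,A)$ denote the hole for which $R$ was chosen, with head set $H$. The vertices of $U$ are head-like by \eqref{attach}. Let $X_0$ be the set of vertices that are not tail-like. By \eqref{dom}, each $v\in X_0$ has $e(K,D,v)\ge\eps n^2/2$. So $X_0$ consists of head-like vertices, $|X_0\sm A|\le2\theta n/\eps$, and $X_0\cap A\subseteq H$.

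Suppose that $|X_0|\ge(\frac12-\zeta)n$. Then each of the sets $A\sm(X_0\cap H)$, $V\sm(A\cup D)$ and $\C\sm K$ has size $O(\zeta)n$. As $e(K,H,X_0)\le\zeta n^3$, the partition $A\cup(V\sm A)$ shows that $\G$ is $O(\zeta)$-bipartite, a contradiction.

Let $X$ consist of $X_0$, $U$ and the heads of $R$, and let $Y=V\sm X$. Then $|X|<\frac n2$, and Lemma \ref{complete} gives a transversal Hamilton cycle.
\end{proof}

\section{Proofs of Corollaries \ref{nw} and \ref{path}}\label{s5}

\begin{proof}[Proof of Corollary \ref{nw}]
Write $\delta=\delta(\G)$, and suppose that there is no transversal Hamilton cycle. Theorem \ref{main} gives a space barrier $A$ with $|A|\ge3\eps n$. Apply Lemma \ref{switch}, with $\theta\ll\eps$, to a maximum forest $F$ avoiding $A$. Put $A_1=A\cup S$ and $F_1=F-S$.

Then $|A_1|\ge\delta-\theta n$ and $e(F_1)<n-2|A_1|$. So $F_1$ has more than $2|A_1|$ unused colors, and more than $|A_1|$ paths outside $A_1$. At least $3|A_1|-n\ge\eps n$ of these paths are isolated vertices. By Lemma \ref{switch}(iii), no forest that avoids $A_1$ and differs from $F_1$ in at most five edges is larger than $F_1$.

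Let $r=\max\{0,\delta-|A_1|\}\le\theta n$. Choose distinct unused colors $c_1,\dots,c_r$ and distinct isolated vertices $x_1,\dots,x_r\notin A_1$. Then greedily choose distinct $u_1,\dots,u_r\notin A_1$ with $x_iu_i\in E(G_{c_i})$. Each $u_i$ has degree two in $F_1$, since otherwise we could add $x_iu_i$. Orient the paths outside $A_1$. Let $I$ consist of their first vertices and the successors $u_1^+,\dots,u_r^+$. Then $|I|\ge\delta+1$.

Let $c$ be an unused color other than $c_1,\dots,c_r$, and suppose that $yy'\in E(G_c)$ with $y,y'\in I$. For each $i$ with $u_i^+\in\{y,y'\}$, replace $u_iu_i^+$ by $u_ix_i$ in color $c_i$. Now $y$ and $y'$ are ends of different paths, so we can add $yy'$. This is a contradiction. Hence $I$ is independent in at least $2|A_1|-r>\frac{2n}3$ graphs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{path}]
Each of the two conditions clearly excludes a transversal Hamilton path. Conversely, suppose that there is no such path. As in \cite{CS,CSWW}, add a copy of $K_n$ to $\G$. The new collection has no transversal Hamilton cycle and no parity barrier.

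If it has a cut barrier, then $\G$ has no crossing edge, so the union of its graphs is disconnected. Otherwise Theorem \ref{main} gives a space barrier $A$ with $|A|\ge\delta(\G)-12k^2/n$. A rainbow linear forest of $\G$ on $V\sm A$ with $n-2|A|-1$ edges would have at least two paths, and so could be extended by an edge of $K_n$. Hence there is no such forest. In particular $n-2|A|-1>0$.
\end{proof}

\section{Concluding remarks}\label{s6}

Theorem \ref{main} is exact within its range, and the range is asymptotically best possible. We have not removed the term $\eps n$. Doing so by our method would require a stability analysis at degree $\frac n3$, where several new extremal collections appear. One is given in Remark \ref{sharp}. For another, label three equal parts of $V$ by $\mathbb Z_3$, give each color a label $g(c)\in\mathbb Z_3$, and let $G_c$ join two vertices when their labels sum to $g(c)$. Summing around a Hamilton cycle shows that no transversal one exists if $\sum_cg(c)\ne0$.

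\begin{question}
Is there a constant $C$ such that the three barriers are the only obstructions whenever $\delta(\G)\ge\frac n3+C$?
\end{question}

We also do not know whether the term $12k^2/n$ is needed once $k\ge\sqrt{n/12}$.

\begin{question}
Can the space barrier in Theorem \ref{main} always be chosen with $|A|\ge\delta(\G)$?
\end{question}

\end{document}
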